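\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\allowdisplaybreaks \numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Y}{\mathcal Y}

\begin{document}

\title[Uniqueness and Stability of Planar Vortices]
{Uniqueness and nonlinear stability of planar vortices with arbitrary vorticity distribution in a shear flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the steady vortices of the two-dimensional Euler equations that are embedded in a Couette flow, or in a linear flow with elliptic streamlines, that rotate in the same sense as this flow, and whose vorticity is at most $1/100$ of the shear rate. Every rearrangement class contains, up to translation, exactly one such vortex without holes. It is the only maximizer of the energy in its class, and it is nonlinearly stable. No assumption is made on the size of the vortex or on the form of its vorticity distribution. The proof rests on the strict concavity of the energy along an area-preserving interpolation of the level sets of the vorticity.
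\end{abstract}

\maketitle

\section{Introduction}

An ideal fluid of unit density filling the plane obeys the Euler equations
\begin{equation}\label{euler}
\begin{cases}
\partial_t\mathbf v+(\mathbf v\cdot\nabla)\mathbf v=-\nabla P,\quad z=(x,y)\in\R^2,\ t>0,\\
\nabla\cdot\mathbf v=0.
\end{cases}
\end{equation}
We study vortices carried by the linear flow $(-by,ax)$, where
\[
0\le a\le b,\qquad b>0.
\]
The case of main interest is the Couette flow $a=0$. We write the total vorticity as $a+b+\omega$ and put
\[
V(z)=\frac{ax^2+by^2}2,\qquad N(z)=\frac1{2\pi}\ln\frac1{|z|},\qquad N\omega=N*\omega,\qquad \psi_\omega=N\omega-V.
\]
With $J(v_1,v_2)=(v_2,-v_1)$ the velocity is $\mathbf v=J\nabla\psi_\omega$, and \eqref{euler} reduces to
\begin{equation}\label{vort}
\partial_t\omega+J\nabla\psi_\omega\cdot\nabla\omega=0.
\end{equation}

Let $\Y$ be the set of nonzero, nonnegative functions in $L^\infty(\R^2)$ with compact support. Yudovich's theory \cite{Y} (see also \cite[Section 2.3]{MP}) is not affected by the Lipschitz field $J\nabla V$. Thus each $\omega_0\in\Y$ generates a unique global solution $\omega_t=\omega_0\circ\Phi_t^{-1}\in\Y$, where the flow $\Phi_t$ consists of area-preserving homeomorphisms. The solution stays in the rearrangement class $R_{\omega_0}$, where
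\[
R_\zeta:=\{\omega\in\Y\mid |\{\omega>s\}|=|\{\zeta>s\}|\ \text{ for all } s>0\},
\]
and it conserves the energy
\[
E(\omega):=\frac12\int\omega\,N\omega\,dz-\int V\omega\,dz .
\]
We call $\omega\in\Y$ a \emph{steady vortex} if
\[
\int\omega\,J\nabla\psi_\omega\cdot\nabla\xi\,dz=0\quad\text{for all }\xi\in C_c^\infty(\R^2).
\]
The \emph{admissible translations} are the translations in the $x$ direction if $a=0$, and the identity alone if $a>0$. They preserve $E$ and \eqref{vort}.

A rearrangement class may contain many steady vortices. For instance, when $a=b$ every radial function is steady. The following topological condition rules out the hollow ones.

\begin{definition}\label{holes}
For $\omega\in\Y$ and $s>0$, let $U_s$ be the union of all open disks on which $\omega>s$ a.e. We say that $\omega$ is \emph{without holes} if, for a.e.\ $s>0$, the set $\{\omega>s\}\setminus U_s$ is null and every component of $U_s$ is simply connected.
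\end{definition}

This includes all continuous functions whose superlevel sets have simply connected components. It also includes all finite sums $\sum\lambda_iI_{A_i}$, where $\lambda_i>0$, $I_A$ is the characteristic function of $A$, and the $A_i$ are Jordan domains, any two of which are nested or have disjoint closures. No connectedness, symmetry or functional relation between $\omega$ and $\psi_\omega$ is required.

We use the norms
\[
\|g\|=\|g\|_{L^1}+\|g\|_{L^2},\qquad \|g\|_*=\|g\|+\int|z|^2|g|\,dz.
\]

\begin{definition}\label{stab}
A steady vortex $\omega$ is \emph{stable} if for each $\varepsilon>0$ there is $\delta>0$ with the following property. Whenever $\omega_0\in\Y$ and $\|\omega_0-\omega\|_*<\delta$, we have $\inf_T\|\omega_t\circ T-\omega\|<\varepsilon$ for all $t\ge0$, where $T$ runs over the admissible translations.
\end{definition}

Here $\omega_0$ need not be symmetric or a rearrangement of $\omega$, and $\delta$ depends neither on its support nor on its supremum. Our main result is the following.

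\begin{theorem}\label{main}
Let $\zeta\in\Y$ satisfy $\|\zeta\|_{L^\infty}\le b/100$. Then:
\begin{itemize}
\item[(i)] up to admissible translations, $R_\zeta$ contains exactly one steady vortex without holes, say $\omega_*$;
\item[(ii)] $\omega_*$ maximizes $E$ on $R_\zeta$, and its admissible translates are the only local maximizers of $E$ on $R_\zeta$ for the $L^1$ distance;
\item[(iii)] $\omega_*$ is stable.
\end{itemize}
In particular, every steady vortex $\omega$ without holes such that $\omega\le b/100$ is stable.
\end{theorem}

Theorem \ref{main} is proved in Section 3.

\begin{remark}
For $\zeta=\lambda I_A$, the vortex $\omega_*$ is the steady elliptical patch of Moore and Saffman \cite{MS} and Kida \cite{Ki}. For other distributions it is in general not explicit. When $a=0$, a vortex travelling horizontally at constant speed becomes steady after a vertical shift, so the theorem also covers travelling vortices.
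\end{remark}

\begin{remark}
The theorem is not obtained by perturbing a known solution. For $a=0$ the term $\int V\omega\,dz$ has no minimizer on $R_\zeta$. However weak the vortex is, only its own velocity field holds it together. We have not optimized the constant $1/100$, and we do not know whether the bound on $\|\zeta\|_{L^\infty}$ can be removed. The existence and symmetry results, Theorem \ref{exist} and Lemma \ref{sym}, hold without it.
\end{remark}

The idea that an energy extremizer among rearrangements should be stable goes back to Kelvin and Arnold \cite{A}. Burton \cite{B} proved it in bounded domains for \emph{isolated} extremizers. Without isolatedness the method gives only the stability of a set of maximizers, as in \cite{BNL}. The stability of an individual vortex is thus reduced to a uniqueness problem. For radial vortices symmetry solves this problem; see Wan and Pulvirenti \cite{WP} and \cite{B}.

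Without radial symmetry, most results concern special vorticity distributions. Cao and Wang \cite{CW}, whose paper is our starting point, proved isolatedness for patches concentrated near a nondegenerate minimum of the Robin function, using the local uniqueness theorem of \cite{CGPY}. They also stressed how hard it is to verify isolatedness for general maximizers. Concentrated vortices with power nonlinearities were treated in \cite{CYZ}. Cao, Wang and Wang \cite{CWW} recently showed that a convex domain has finitely many maximizing patches of each area. For a family of dipoles, Abe, Jeong, Qin and Zhan \cite{AJQZ} obtained uniqueness near two explicit limits. Choffrut and \v Sver\'ak \cite{CS} allowed general smooth distributions. They proved that, near a nondegenerate flow without stagnation points, steady states correspond one-to-one to isovortical classes. Theorem \ref{main} gives a correspondence of this kind with no reference flow and no smoothness or nondegeneracy hypothesis.

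The variational problem for a vortex in a uniform shear flow was studied by Nycander \cite{N}. Existence of maximizers is proved there and, under weaker hypotheses, by Wu and Mu \cite{WM} and Emamizadeh \cite{Em}. As far as we know, for general distributions neither the uniqueness of these maximizers nor their individual nonlinear stability has been proved. When $a=b$, steady vortices are radial; see \cite{GPSY,FWXZ} and the references there.

Our proof has three steps. First we show by moving planes, in the spirit of Fraenkel \cite{F}, that a steady vortex without holes has superlevel sets of the form $\{|x|<\ell(y)\}$. Next we prove that these sets satisfy the flatness condition $\int dy/\ell(y)\le13/4$. Finally we join two such vortices by moving the horizontal slices of each superlevel set vertically at constant speed, adjusting their lengths so as to preserve area. The flatness condition persists along this path, and it makes $E$ strictly concave there.

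For a single set, this path is the one introduced by Delgadino, Yan and Yao \cite{DYY} for aggregation-diffusion equations, the set being viewed as the region under a graph. It is also McCann's displacement interpolation \cite{Mc} of the marginals in $y$. The concavity of the interaction of two slices at a \emph{fixed} vertical distance is contained in \cite[Section 2]{DYY}. For the Euler equations this distance varies, and the interaction is convex in it, which is the wrong sign. The new ingredients are the flatness estimate (Lemma \ref{flat}) and a bound for the full Hessian of the interaction (Lemma \ref{hess}). Together they show that the shear dominates the terms of the wrong sign.

Section 2 collects basic facts and reduces stability to uniqueness. Section 3 contains the proof of Theorem \ref{main}. Section 4 proves the existence and compactness theorem stated in Section 2.

\section{Preliminaries}

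Integrals without a domain are taken over $\R^2$ unless the variable indicates otherwise. We write $N=N_+-N_-$ for the positive and negative parts of the kernel, so that $N_+\in L^1\cap L^2$ and $N_-=\frac1{2\pi}\ln_+|z|$.

\subsection{Stream Function and Energy}

Let $X$ be the space of $g\in L^1\cap L^2$ with $\int(V+\ln(1+|z|))|g|\,dz<\infty$. Then
\begin{equation}\label{pos}
\int g\,Ng\,dz>0\qquad\text{if } g\in X\setminus\{0\}\text{ and }\int g\,dz=0.
\end{equation}
Indeed, if $p_t$ is the heat kernel and $|e|=1$, then $N(z)=\int_0^\infty(p_t(z)-p_t(e))\,dt$, so the left side equals $\int_0^\infty\|p_{t/2}*g\|_{L^2}^2dt$. If $g$ is also bounded with compact support, the left side equals $\|\nabla Ng\|_{L^2}^2$. For $\omega,\eta\in X$ we have
\begin{equation}\label{expand}
E(\eta)-E(\omega)=\int\psi_\omega(\eta-\omega)\,dz+\frac12\int(\eta-\omega)N(\eta-\omega)\,dz.
\end{equation}

Let $\omega\in X$ be nonnegative and nonzero. Then $\psi_\omega$ is continuous, belongs to $W^{2,2}_{loc}$, tends to $-\infty$ at infinity, and satisfies $-\Delta\psi_\omega=\omega+a+b\ge b$. Consequently $\psi_\omega$ has no local minimum. Its level sets are null, because $\Delta\psi_\omega=0$ a.e.\ on each of them.

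If $\omega\in\Y$, then $\nabla N\omega$ is bounded and log-Lipschitz, and $\psi_\omega\in W^{2,p}_{loc}$ for all $p<\infty$. We shall use De Pascale's version of Sard's theorem \cite{DP}: the critical values of a function in $W^{2,p}_{loc}(\R^2)$, $p>2$, form a null set.

The conservation of $E$ follows by writing
\[
E(\omega_t)=\frac12\iint N(\Phi_t(z)-\Phi_t(z'))\,\omega_0(z)\omega_0(z')\,dzdz'-\int V(\Phi_t(z))\,\omega_0(z)\,dz.
\]
Since $\nabla N$ is locally integrable and the velocity is locally bounded, Fubini's theorem shows that this function of $t$ is locally absolutely continuous, with derivative $\int\omega_t\nabla\psi_{\omega_t}\cdot J\nabla\psi_{\omega_t}\,dz=0$.

\subsection{Existence and Compactness of Maximizers}

For $a=0$, the existence statement below is that of \cite{N,WM,Em}. We also need compactness, so we prove the whole theorem in Section 4.

\begin{theorem}\label{exist}
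Let $\zeta\in\Y$. Then $E_\zeta:=\sup_{R_\zeta}E$ is finite and attained. Moreover:
\begin{itemize}
\item[(i)] Every local maximizer of $E$ on $R_\zeta$ for the $L^1$ distance is a steady vortex without holes.
\item[(ii)] Suppose that $\omega^n\in\Y$ and $g^n\in R_\zeta$ satisfy $\|\omega^n-g^n\|\to0$ and $E(\omega^n)\to E_\zeta$. Then, after admissible translations, a subsequence of $\omega^n$ converges in the norm $\|\cdot\|$ to a maximizer of $E$ on $R_\zeta$.
\end{itemize}
\end{theorem}

\subsection{A Stability Criterion}

The following is the analogue of Burton's criterion \cite{B} in our setting. The argument is standard; compare \cite{BNL}.

\begin{theorem}\label{crit}
Suppose that the maximizer $\omega_*$ of $E$ on $R_\zeta$ is unique up to admissible translations. Then $\omega_*$ is stable.
\end{theorem}

\begin{proof}
Otherwise there are $\varepsilon>0$, data $\omega^n_0\in\Y$ with $\|\omega_0^n-\omega_*\|_*\to0$, and times $t_n$ such that $\omega^n:=\omega^n_{t_n}$ has distance at least $\varepsilon$ from all admissible translates of $\omega_*$. Since $E$ is conserved and is continuous for $\|\cdot\|_*$, we have $E(\omega^n)\to E_\zeta$. Let $\Phi^n$ be the flow of the $n$-th solution at time $t_n$. Then $g^n=\omega_*\circ(\Phi^n)^{-1}$ lies in $R_\zeta$, and $\|\omega^n-g^n\|=\|\omega_0^n-\omega_*\|\to0$. This contradicts Theorem \ref{exist}(ii).
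\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with the shape of a steady vortex. The first lemma needs no bound on the vorticity.

\begin{lemma}\label{sym}
Let $\omega$ be a steady vortex without holes, and let $M=\|\omega\|_{L^\infty}$. After an admissible translation, $N\omega$ is even in $x$ and in $y$, and nonincreasing in $|x|$ and in $|y|$. Moreover, for a.e.\ $s\in(0,M)$ there is $c(s)\in\R$ such that $U_s=\{\psi_\omega>c(s)\}$.
\end{lemma}

\begin{proof}
Write $\psi=\psi_\omega$. We only consider values of $s$ for which the conditions of Definition \ref{holes} hold.

\smallskip
{\bf Claim}: If $z\in U_s$, then for some $c<\psi(z)$ the component of $\{\psi>c\}$ containing $z$ lies in $U_s$.

\smallskip
{\bf Proof of the claim}: Since $\omega$ is steady, $\omega\circ\Phi_t=\omega$ a.e., where $\Phi_t$ is the flow of $J\nabla\psi$. Hence $U_s$ is invariant under $\Phi_t$. Take a disk in $U_s$ centered at $z$. As $\psi$ has no local minimum, this disk contains a point $z_1$ with $\psi(z_1)<\psi(z)$. Choose a regular value $c\in(\psi(z_1),\psi(z))$, and let $z_2$ be the first point on the segment from $z$ to $z_1$ at which $\psi=c$.

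The component $\gamma$ of the compact set $\{\psi=c\}$ through $z_2$ is a $C^1$ Jordan curve and a periodic orbit. Thus $\gamma\subset U_s$, and by simple connectedness the interior $\Omega$ of $\gamma$ lies in $U_s$. The minimum principle gives $\psi>c$ in $\Omega$, so $\Omega$ is a component of $\{\psi>c\}$. Near $z_2$ the set $\{\psi>c\}$ lies on one side of $\gamma$ only. Therefore the segment $[z,z_2)$ is contained in $\Omega$, and the claim follows.

\smallskip
If $a=0$, we translate so that $\int x\omega\,dz=0$. For $\mu\in\R$ put $H_\mu=\{x>\mu\}$, $z^\mu=(2\mu-x,y)$ and $g_\mu(z)=\omega(z^\mu)-\omega(z)$. Then
\begin{align}
N\omega(z^\mu)-N\omega(z)&=\frac1{2\pi}\int_{H_\mu}\ln\frac{|z^\mu-z'|}{|z-z'|}\,g_\mu(z')\,dz',\qquad z\in H_\mu,\label{mp1}\\
-\partial_xN\omega(z)&=\frac1{2\pi}\int_{H_\mu}\frac{x'-\mu}{|z-z'|^2}\,g_\mu(z')\,dz',\qquad z\in\partial H_\mu,\label{mp2}
\end{align}
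and both kernels are positive. Consider the continuous function
\[
D(z,\mu)=-\int_{-1}^1\partial_x\psi\big(\mu+\sigma(x-\mu),y\big)\,d\sigma.
\]
It equals $(\psi(z^\mu)-\psi(z))/(x-\mu)$ in $H_\mu$ and $-2\partial_x\psi(z)$ on $\partial H_\mu$. The term $-V$ of $\psi$ contributes $2a\mu$ to it. Let $K$ be the support of $\omega$, and set
\[
\mu_0=\inf\{\mu>0\mid D(z,\nu)>0\text{ for all }\nu\ge\mu\text{ and }z\in K\cap\overline{H_\nu}\}.
\]
This number is finite because $K$ is bounded.

Let $\mu\ge\mu_0$ and $z\in U_s\cap H_\mu$. The segment $\{z^\nu\mid\mu\le\nu\le x\}$ lies in $\{\psi\ge\psi(z)\}$, so $z^\mu\in U_s$ by the claim. Hence $g_\mu\ge0$ a.e.\ in $H_\mu$.

Suppose that $\mu_0>0$. If $a>0$, then $2a\mu_0>0$. If $a=0$, then $g_{\mu_0}\not\equiv0$, since $\int x\omega\,dz=0$. In both cases \eqref{mp1} and \eqref{mp2} give $D(\cdot,\mu_0)>0$ on $\overline{H_{\mu_0}}$. By compactness, $D(\cdot,\nu)>0$ on $K\cap\overline{H_\nu}$ for all $\nu$ near $\mu_0$, which contradicts the definition of $\mu_0$. So $\mu_0=0$.

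It follows that $\omega(-x,y)\ge\omega(x,y)$ and, by \eqref{mp2}, that $\partial_xN\omega\le0$ for $x>0$. The same argument from the left shows that $\omega$ is even in $x$. Since $b>0$, the argument applies to the variable $y$ without any translation.

The sets $\{\psi>c\}$ are now star-shaped, hence connected. By the claim, the bounded set $U_s$ is a union of such sets, so it is itself one of them.
\end{proof}

We say that $A$ is a \emph{sliced set} if
\[
A=\{(x,y)\mid |y|<T,\ |x|<\ell(y)\},
\]
where $0<T<\infty$ and $\ell$ is even, positive, bounded and measurable. For $r\ge0$ we put
\[
S_r(A)=\int_{-T}^T\frac{dy}{\ell(y)+r},\qquad S(A)=S_0(A).
\]
For an ellipse, $S$ is $\pi$ times the ratio of the vertical axis to the horizontal one. The sets $\{\psi_\omega>c(s)\}$ in Lemma \ref{sym} are sliced sets.

The interaction of two slices with half-lengths $\ell$ and $L$ at vertical distance $d$ will be described by
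\[
\tau(\ell,L,d)=\frac{4\ell L}{(\ell+L)^2+d^2},\qquad
Q(\ell,L,d)=\frac12\ln\frac{(\ell+L)^2+d^2}{(\ell-L)^2+d^2}.
\]
Both functions are positive and decrease with $|d|$.

\begin{lemma}\label{sum}
Let $A=\{|y|<T,\ |x|<L(y)\}$ be a sliced set. For $x>0$, $y\in\R$ and $r\ge0$,
\begin{align}
\int_{-T}^TQ(x,L(y'),y-y')\,dy'&\le\big(2S_r(A)\ln3+2\sqrt2\,\pi\big)(x+r),\label{sumQ}\\
\int_{-T}^T\tau(x,L(y'),y-y')\,dy'&\le4S(A)\,x.\label{sumt}
\end{align}
\end{lemma}

\begin{proof}
By convexity, $\ln\frac{1+u}{1-u}\le2u\ln3$ for $0\le u\le\frac12$. Hence, where $L\ge2x$,
\[
Q\le\ln\frac{L+x}{L-x}\le\frac{2x\ln3}L\le\frac{2(x+r)\ln3}{L+r}.
\]
Where $L<2x$, we have $Q\le\frac12\ln\big(1+8x^2/(y-y')^2\big)$, and the integral of the right side over $y'\in\R$ is $2\sqrt2\,\pi x$. This proves \eqref{sumQ}. The bound \eqref{sumt} follows from $\tau\le4x/L$.
\end{proof}

\begin{lemma}\label{flat}
In the situation of Lemma \ref{sym}, suppose that $M\le b/100$. Then $S(U_s)\le13/4$ for a.e.\ $s\in(0,M)$.
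\end{lemma}

\begin{proof}
Write $\psi=\psi_\omega$ and $U_s=\{|y|<T_s,\ |x|<\ell_s(y)\}$. Fix $r>0$ and define
\[
\kappa=\sup_{x>0,\ y\in\R}\frac{|\partial_xN\omega(x,y)|}{x+r},\qquad \epsilon=\sqrt{\frac{a+\kappa}b}.
\]
These numbers are finite because $\nabla N\omega$ is bounded.

Let $|y|<T_s$. Then $\psi(0,T_s)=c(s)=\psi(\ell_s(y),y)$. Since $N\omega$ is nonincreasing in $|y|$, and $|\partial_x\psi|\le(a+\kappa)(x+r)$ for $x>0$, we get
\[
\frac b2(T_s^2-y^2)\le\psi(0,y)-\psi(0,T_s)=\psi(0,y)-\psi(\ell_s(y),y)\le\frac{a+\kappa}2(\ell_s(y)+r)^2.
\]
Therefore
\begin{equation}\label{Sr}
S_r(U_s)\le\epsilon\int_{-T_s}^{T_s}\frac{dy}{\sqrt{T_s^2-y^2}}=\pi\epsilon.
\end{equation}
On the other hand, $\omega=\int_0^MI_{U_s}\,ds$ a.e. Integrating $\partial_xN$ along each slice gives
\[
\partial_xN\omega(x,y)=-\frac1{2\pi}\int_0^M\int_{-T_s}^{T_s}Q(x,\ell_s(y'),y-y')\,dy'ds,\qquad x>0.
\]
By \eqref{sumQ} and \eqref{Sr}, $\kappa\le M(\epsilon\ln3+\sqrt2)$. As $a\le b$ and $M\le b/100$, we obtain
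\[
\epsilon^2\le1+\frac{\epsilon\ln3+\sqrt2}{100},
\]
which forces $\epsilon<1.02$. Thus $S_r(U_s)<13/4$, and we conclude by letting $r\to0$.
\end{proof}

We now come to the key computation. For $h,k>0$ and $d\in\R$, define
\[
W(h,k,d)=\int_{-1}^1\int_{-1}^1N\Big(\frac\sigma h-\frac{\sigma'}k,\,d\Big)\,d\sigma d\sigma'.
\]
This is the interaction of two slices of fixed mass with half-lengths $1/h$ and $1/k$. It is even in $d$. For $d>0$ it is smooth and $\partial_dW<0$.

\begin{lemma}\label{hess}
Let $h,k,d>0$, $\ell=1/h$ and $L=1/k$. For every $\xi=(\dot h,\dot k,\dot d)\in\R^3$,
\[
D^2W(h,k,d)[\xi,\xi]\le hk\,\mathcal K(\ell,L,d)\,\dot d^{\,2},\qquad\text{where }\ \mathcal K:=2\pi\tau+\frac Q\pi.
\]
\end{lemma}

\begin{proof}
We have $W=hkF(\ell,L,d)$, where
\[
F(\ell,L,d)=\int_{-\ell}^\ell\int_{-L}^LN(x-x',d)\,dx'dx.
\]
For any smooth $f$, $\partial_h[hf(1/h)]=(1-\ell\partial_\ell)f$ and $\partial_h^2[hf(1/h)]=\ell^3f''$. So, with $\alpha=\ell^2\dot h$ and $\beta=L^2\dot k$,
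\begin{equation}\label{form}
\frac{D^2W[\xi,\xi]}{hk}=F_{\ell\ell}\,\alpha^2+F_{LL}\,\beta^2+2B\alpha\beta-2(c_1\alpha+c_2\beta)\dot d+F_{dd}\,\dot d^{\,2},
\end{equation}
where
\[
B=\frac{(1-\ell\partial_\ell)(1-L\partial_L)F}{\ell L},\quad
c_1=-\frac{(1-\ell\partial_\ell)F_d}{\ell},\quad
c_2=-\frac{(1-L\partial_L)F_d}{L}.
\]

We first compute the diagonal terms. Put $n(u)=N(u,d)$, and let $\Theta$ be an even function with $\Theta''=n$. Then $F=2[\Theta(\ell+L)-\Theta(\ell-L)]$, so that
\[
F_{\ell\ell}=F_{LL}=2[n(\ell+L)-n(\ell-L)]=-\frac Q\pi.
\]
Since $N$ is harmonic away from the origin,
\[
F_{dd}=-\int_{-\ell}^\ell\int_{-L}^Ln''(x-x')\,dx'dx=\frac Q\pi.
\]

Next we compute $B$. From $(\Theta-u\Theta')'=-un$ we get
\[
B=2[n(\ell+L)+n(\ell-L)]-\frac2{\ell L}\int_{|\ell-L|}^{\ell+L}u\,n(u)\,du.
\]
Substitute $u^2=\ell^2+L^2-2\ell Lv$ with $v\in[-1,1]$, and let $\chi=(\ell^2+L^2+d^2)/(2\ell L)>1$. As a function of $v$, $n$ has derivative $1/(4\pi(\chi-v))$. An integration by parts gives the first of the identities
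\[
B=\frac1{2\pi}\int_{-1}^1\frac{v\,dv}{\chi-v},\qquad \frac Q\pi=\frac1{2\pi}\int_{-1}^1\frac{dv}{\chi-v},
\]
and the second is immediate. Hence $B\ge0$ and
\[
\frac Q\pi-B=\frac1{2\pi}\int_{-1}^1\frac{1-v}{\chi-v}\,dv\ge\frac1{\pi(\chi+1)}=\frac\tau{2\pi}.
\]
Consequently
\begin{equation}\label{gain}
F_{\ell\ell}\,\alpha^2+F_{LL}\,\beta^2+2B\alpha\beta\le-\frac\tau{2\pi}(\alpha^2+\beta^2).
\end{equation}

It remains to estimate $c_1$ and $c_2$. We have $F_d=-\int_0^\ell\rho(x)\,dx$, where
\[
\rho(x)=\frac1\pi\int_{-L}^L\frac{d}{(x-x')^2+d^2}\,dx'.
\]
Therefore
\[
c_1=-\frac1\ell\int_0^\ell x\rho'(x)\,dx=\frac1{\pi\ell}\int_0^\ell\frac{4Lx^2}{(x+L)^2+d^2}\cdot\frac{d}{(x-L)^2+d^2}\,dx.
\]
The first factor in the last integrand increases with $x$, and it equals $\ell\tau$ at $x=\ell$. Thus
\[
0\le c_1\le\frac\tau\pi\Big(\arctan\frac{\ell-L}d+\arctan\frac Ld\Big).
\]
The same bound holds for $c_2$ with $\ell$ and $L$ exchanged. Adding the two gives $c_1+c_2\le\tau$. Hence
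\[
-2(c_1\alpha+c_2\beta)\dot d\le\frac\tau{2\pi}(\alpha^2+\beta^2)+\frac{2\pi}\tau(c_1^2+c_2^2)\,\dot d^{\,2}\le\frac\tau{2\pi}(\alpha^2+\beta^2)+2\pi\tau\,\dot d^{\,2}.
\]
Inserting this and \eqref{gain} into \eqref{form} proves the lemma.
\end{proof}

We now define the interpolation. Let $\zeta\in\Y$ with $M=\|\zeta\|_{L^\infty}\le b/100$. Let $\omega^0,\omega^1\in R_\zeta$ be steady vortices without holes, placed as in Lemma \ref{sym}. Denote their superlevel sets by
\[
U^i_s=\{|y|<T^i_s,\ |x|<\ell^i_s(y)\},\qquad i=0,1.
\]
All these sets lie in a fixed square $[-R,R]^2$, and $|U_s^0|=|U_s^1|$. We label the slices by the points $p=(s,m)$ of
\[
\Lambda=\{(s,m)\mid 0<s<M,\ |m|<|U_s^0|/4\}.
\]
Let $m\mapsto Y_i(s,m)$ be the inverse of $y\mapsto\int_0^y\ell^i_s$. It is odd and absolutely continuous, with derivative $h_i=1/\ell^i_s(Y_i)\ge1/R$. Since $\ell_s^i(y)$ is monotone in $s$ and in $|y|$, these functions are measurable on $\Lambda$. For $\theta\in[0,1]$ put
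\[
Y_\theta=(1-\theta)Y_0+\theta Y_1,\qquad h_\theta=(1-\theta)h_0+\theta h_1,\qquad w=Y_1-Y_0.
\]
Let $U_s^\theta\subset[-R,R]^2$ be the sliced set whose half-length at height $Y_\theta(s,m)$ is $1/h_\theta(s,m)$. As $\partial_mY_\theta=h_\theta$, for fixed $s$ the map
\[
(\sigma,m)\mapsto Z_\theta(\sigma,p)=\Big(\frac\sigma{h_\theta(p)},\,Y_\theta(p)\Big),\qquad|\sigma|<1,
\]
carries $d\sigma dm$ to Lebesgue measure on $U_s^\theta$. In particular $|U_s^\theta|=|U_s^0|$. By Lemma \ref{flat} and convexity,
\begin{equation}\label{Stheta}
S(U_s^\theta)=\int h_\theta^2\,dm\le(1-\theta)S(U_s^0)+\theta S(U_s^1)\le\frac{13}4.
\end{equation}
Finally we set
\[
\omega^\theta=\int_0^MI_{U_s^\theta}\,ds.
\]
The sets $U_s^\theta$ need not be nested, so $\omega^\theta$ need not belong to $R_\zeta$. This will cause no difficulty.

\begin{lemma}\label{conc}
For all $\theta\in[0,1]$,
\[
E(\omega^\theta)\ge(1-\theta)E(\omega^0)+\theta E(\omega^1)+\frac b{10}\,\theta(1-\theta)\int_\Lambda w^2dp.
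\]
\end{lemma}

\begin{proof}
For a function $f$ on $[0,1]$, write $[f](\theta)=f(\theta)-(1-\theta)f(0)-\theta f(1)$. The parametrization $Z_\theta$ gives $E(\omega^\theta)=E_1(\theta)-E_2(\theta)$, where
\begin{align*}
E_1(\theta)&=\frac12\int_\Lambda\int_\Lambda W\big(h_\theta(p),h_\theta(p'),Y_\theta(p)-Y_\theta(p')\big)\,dpdp',\\
E_2(\theta)&=\int_\Lambda\Big(\frac a{3h_\theta^2}+bY_\theta^2\Big)dp.
\end{align*}
Since $h\mapsto h^{-2}$ is convex,
\begin{equation}\label{E2}
[E_2](\theta)\le-b\,\theta(1-\theta)\int_\Lambda w^2dp.
\end{equation}

To treat $E_1$, fix $p,p'\in\Lambda$ and $\eta>0$. Put $d_\theta=Y_\theta(p)-Y_\theta(p')$ and
\[
f_\eta(\theta)=W\Big(h_\theta(p),\,h_\theta(p'),\,\sqrt{d_\theta^2+\eta^2}\Big).
\]
The first two arguments are affine in $\theta$. The third is smooth and convex in $\theta$, and its derivative is at most $|w(p)-w(p')|$ in modulus. Recall that $\partial_dW<0$ for $d>0$ and that $\mathcal K$ decreases with $|d|$. Lemma \ref{hess} therefore gives
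\[
f_\eta''(\theta)\le\mathcal R_\theta(p,p'):=h_\theta(p)h_\theta(p')\,\mathcal K\Big(\frac1{h_\theta(p)},\frac1{h_\theta(p')},d_\theta\Big)\big(w(p)-w(p')\big)^2.
\]
Write $p'=(s',m')$ and change variables to $y'=Y_\theta(s',m')$. By Lemma \ref{sum} with $r=0$, together with \eqref{Stheta},
\[
h_\theta(p)\int_\Lambda h_\theta(p')\,\mathcal K\Big(\frac1{h_\theta(p)},\frac1{h_\theta(p')},d_\theta\Big)dp'\le M\Big(26\pi+\frac{13\ln3}{2\pi}+2\sqrt2\Big)<90M.
\]
Using $(w(p)-w(p'))^2\le2w(p)^2+2w(p')^2$ and the symmetry in $p$ and $p'$, we find
\begin{equation}\label{Rint}
\int_\Lambda\int_\Lambda\mathcal R_\theta\,dpdp'\le360M\int_\Lambda w^2dp\qquad\text{for all }\theta\in[0,1].
\end{equation}

Let $G(\theta,\vartheta)=\min(\theta,\vartheta)-\theta\vartheta\ge0$. Then
\[
[f_\eta](\theta)=-\int_0^1G(\theta,\vartheta)f_\eta''(\vartheta)\,d\vartheta\ge-\int_0^1G(\theta,\vartheta)\mathcal R_\vartheta(p,p')\,d\vartheta,
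\]
and $\int_0^1G(\theta,\vartheta)\,d\vartheta=\theta(1-\theta)/2$. We integrate over $\Lambda\times\Lambda$ and use \eqref{Rint}. For each $\theta$, monotone convergence shows that $\frac12\iint f_\eta(\theta)\,dpdp'$ tends to the finite number $E_1(\theta)$ as $\eta\to0$. We obtain
\begin{equation}\label{E1}
[E_1](\theta)\ge-90M\,\theta(1-\theta)\int_\Lambda w^2dp.
\end{equation}
Since $b-90M\ge b/10$, the lemma follows from \eqref{E2} and \eqref{E1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\omega^0$ and $\omega^1$ be as above. We shall prove that they coincide. We first show that
\begin{equation}\label{first}
E(\omega^\theta)\le E(\omega^0)+C\theta^2,
\end{equation}
with $C$ independent of $\theta$.

By Lemma \ref{sym}, $U_s^0$ is a superlevel set of $\psi_{\omega^0}$, and $U_s^\theta$ has the same area. Hence
\begin{equation}\label{lin}
\int\psi_{\omega^0}(\omega^\theta-\omega^0)\,dz=\int_0^M\Big(\int_{U_s^\theta}\psi_{\omega^0}\,dz-\int_{U_s^0}\psi_{\omega^0}\,dz\Big)ds\le0.
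\end{equation}
For the quadratic term in \eqref{expand} we argue as Loeper \cite{L}. We have
\[
|\partial_\theta Z_\theta|\le R^2|h_1-h_0|+|w|.
\]
By \eqref{Stheta}, the right side has a finite norm $C_0$ in $L^2((-1,1)\times\Lambda)$. Put $\varphi=N(\omega^\theta-\omega^0)\in C^1(\R^2)$. The map $Z_\vartheta$ carries $d\sigma dp$ to $\omega^\vartheta dz$, and $\omega^\vartheta\le M$. So
\begin{align*}
\|\nabla\varphi\|_{L^2}^2=\int\varphi\,(\omega^\theta-\omega^0)\,dz
&=\int_0^\theta\int_\Lambda\int_{-1}^1\nabla\varphi(Z_\vartheta)\cdot\partial_\vartheta Z_\vartheta\,d\sigma dp\,d\vartheta\\
&\le C_0\sqrt M\,\theta\,\|\nabla\varphi\|_{L^2}.
\end{align*}
Together with \eqref{expand} and \eqref{lin}, this proves \eqref{first}.

Now combine \eqref{first} with Lemma \ref{conc}, divide by $\theta$, and let $\theta\to0$. This gives
\[
E(\omega^1)+\frac b{10}\int_\Lambda w^2dp\le E(\omega^0).
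\]
The same inequality holds with $\omega^0$ and $\omega^1$ exchanged. Hence $w=0$, so $U_s^0$ and $U_s^1$ agree up to a null set for a.e.\ $s$. Thus $\omega^0=\omega^1$.

We have shown that $R_\zeta$ contains at most one steady vortex without holes, up to admissible translations. By Theorem \ref{exist} a maximizer exists, and every local maximizer is such a vortex. This proves (i) and (ii). Part (iii) then follows from Theorem \ref{crit}.
\end{proof}

\section{Proof of Theorem \ref{exist}}

The arguments of this section are the usual ones for rearrangement classes; compare \cite{B,BNL}. Let $\zeta\in\Y$ be arbitrary, and put $M=\|\zeta\|_{L^\infty}$.

Let $\omega\in X$ be nonnegative and nonzero. By Section 2.1, the function $c\mapsto|\{\psi_\omega>c\}|$ decreases continuously and strictly from $+\infty$ to $0$ on $(-\infty,\max\psi_\omega]$. So for $0\le s<M$ we may define $c(s)$ by $|\{\psi_\omega>c(s)\}|=|\{\zeta>s\}|$. The function
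\[
\hat\omega=\int_0^MI_{\{\psi_\omega>c(s)\}}\,ds
\]
belongs to $R_\zeta$, and $\{\hat\omega>s\}$ agrees with $\{\psi_\omega>c(s)\}$ up to a null set. Comparing superlevel sets of equal area, we get
\begin{equation}\label{HL}
\int(\psi_\omega-c(0))_+\,g\,dz\le\int(\psi_\omega-c(0))\,\hat\omega\,dz\qquad\text{for all }g\in R_\zeta.
\end{equation}

\begin{lemma}\label{loc}
Every local maximizer $\omega$ of $E$ on $R_\zeta$ is a steady vortex without holes.
\end{lemma}

\begin{proof}
Write $\psi=\psi_\omega$, and suppose that $\omega\ne\hat\omega$. Then for some $s$ both of the sets
\[
A_1=\{\omega>s,\ \psi<c(s)\},\qquad A_2=\{\omega\le s,\ \psi>c(s)\}
\]
have positive measure. Using density points, we find a vector $e$ and sets $A\subset A_1$ of arbitrarily small positive measure such that $A+e\subset A_2$. Exchanging the values of $\omega$ on $A$ and $A+e$ produces $\eta\in R_\zeta$, arbitrarily close to $\omega$ in $L^1$, with $\int\psi(\eta-\omega)\,dz>0$. By \eqref{pos} and \eqref{expand}, $E(\eta)>E(\omega)$. This is a contradiction, so $\omega=\hat\omega$.

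For every $c\in\R$ and $\xi\in C_c^\infty(\R^2)$,
\[
\int_{\{\psi>c\}}J\nabla\psi\cdot\nabla\xi\,dz=\int J\nabla(\psi-c)_+\cdot\nabla\xi\,dz=0.
\]
Hence $\omega$ is steady.

If $\psi>c(s)$ a.e.\ on an open disk, then $\psi>c(s)$ everywhere on it, because $\psi$ has no local minimum. Thus $U_s=\{\psi>c(s)\}$. For the same reason, $U_s$ contains the interior of every Jordan curve that it contains. So $\omega$ is without holes.
\end{proof}

\begin{lemma}\label{comp}
The number $E_\zeta$ is finite, and Theorem \ref{exist}(ii) holds.
\end{lemma}

\begin{proof}
Finiteness follows from $\int\omega\,(N_+*\omega)\,dz\le\|N_+\|_{L^1}\|\omega\|_{L^2}^2$. Let $\omega^n$ and $g^n$ be as in Theorem \ref{exist}(ii). The same inequality gives
\[
\iint\ln_+|z-z'|\,\omega^n(z)\omega^n(z')\,dzdz'+\int V\omega^n\,dz\le C.
\]
Since $\int\omega^n\,dz\to\int\zeta\,dz>0$, there are $x_n\in\R$ with $\int\ln_+|x-x_n|\,\omega^n\,dz\le C$. If $a=0$, we translate $\omega^n$ and $g^n$ so that $x_n=0$. In all cases we then have
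\[
\int\big(V+\ln(1+|z|)\big)\omega^n\,dz\le C.
\]
So the sequence is tight. Along a subsequence, $\omega^n$ and $g^n$ converge weakly in $L^2$ to some $\omega\in X$ with $\omega\ge0$ and $\int\omega\,dz=\int\zeta\,dz$.

As $N_+\in L^2$, the functions $N_+*\omega^n$ are uniformly bounded and converge pointwise to $N_+*\omega$. They therefore converge in $L^2_{loc}$, and tightness gives
\[
\int\omega^n(N_+*\omega^n)\,dz\to\int\omega\,(N_+*\omega)\,dz.
\]
The integrals involving the continuous nonnegative functions $N_-$ and $V$ are lower semicontinuous. Hence $E(\omega)\ge E_\zeta$.

The function $(\psi_\omega-c(0))_+$ is continuous with compact support. We may therefore take $g=g^n$ in \eqref{HL} and pass to the limit. Since $\omega$ and $\hat\omega$ have the same integral, this gives $\int\psi_\omega\omega\,dz\le\int\psi_\omega\hat\omega\,dz$. By \eqref{expand},
\[
0\ge E(\hat\omega)-E(\omega)\ge\frac12\int(\hat\omega-\omega)N(\hat\omega-\omega)\,dz.
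\]
Now \eqref{pos} shows that $\omega=\hat\omega$. So $\omega$ lies in $R_\zeta$ and is a maximizer.

Finally, $\|\omega^n\|_{L^2}\to\|\zeta\|_{L^2}=\|\omega\|_{L^2}$. The convergence is thus strong in $L^2$, and by tightness also in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Parts (i) and (ii) are Lemmas \ref{loc} and \ref{comp}. Applying (ii) to a maximizing sequence $\omega^n=g^n$ shows that $E_\zeta$ is attained.
\end{proof}

\end{document}
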